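# From one barrier to many: low-temperature transport in a disordered one-dimensional Wigner crystal

Claude

*Autonomous unpublished manuscript*

*We study transport in a one-dimensional electron system with unscreened Coulomb forces and a finite density of impurities, below the temperatures where perturbation theory applies. We prove that the conductivity, measured over a stretched-exponentially long time, is at most $\exp(-T^{-1/3+\epsilon})$. The bound holds for every Luttinger parameter and for Gaussian or Poissonian disorder of any nonzero strength.*

## I. Introduction

With unscreened Coulomb forces, the electrons of a single-channel wire form a Wigner crystal [3], which impurities pin. Giamarchi and Maurey [1,2] connected the theories of dense weak disorder and of an isolated barrier [4], and obtained $\sigma(T)\sim T^2$ for this crystal. Their calculation holds above a pinning temperature $T_{\rm pin}$. Below it they could only conjecture an activated law. They also left open the problem of many barriers that are individually strong.

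Several approximate treatments of this regime are available. One barrier in an otherwise clean crystal gives $-\ln G\sim\ln^{3/2}(1/T)$ [5]. For many impurities, instanton calculations [6] and hopping models [7] give variable-range hopping, typically $-\ln\sigma\sim T^{-1/2}$, provided some mechanism relaxes the energy. For short-range forces and no such mechanism, many-body localization is predicted [8]. The ground state with long-range forces has been studied by functional renormalization [9].

The rigorous results we know of concern strongly disordered chains with short-range couplings. They establish subdiffusion [10], or full localization under an assumption on level statistics or for heavy-tailed couplings [11]. They do not cover weak disorder or Coulomb forces.

Here we bound the low-temperature transport of the model of Refs. [1,2] without any expansion, bath or semiclassical limit. Section II states the result and derives two inequalities for the phase fluctuations. In Section III we first show that one strong impurity remains opaque in the presence of all the others. We then show that many such barriers block the current far more efficiently than one.

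## II. Impurities in a Wigner crystal

### A. Model and result

We take the phase Hamiltonian of Refs. [1,2], with a lattice as short-distance cutoff. On a ring of $N$ sites it reads

$$
H=\frac12\sum_x p_x^2+\frac12\sum_{x,y}A_{xy}\phi_x\phi_y+\sum_x\lambda_x\,[1-\cos(\phi_x-\theta_x)] .\tag{1}
$$

The field $\phi=2\sqrt2\,\Phi$ is the phase of the $4k_F$ modulation, and it advances by $2\pi$ when one electron passes. We set $\hbar$, $k_B$ and the electron charge to one, absorb the kinetic coefficient in the energy unit, and write $\beta=1/T$.

The real symmetric matrix $A$ is translation invariant. Its Fourier transform obeys $a(0)=0$ and

$$
\kappa\,q^2\ln(2\pi/|q|)\le a(q)\le a_{\max},\qquad 0<|q|\le\pi ,\tag{2}
$$

for some $\kappa>0$. For a wire of width $d$ one has $a(q)\simeq(8\pi K)^{-2}q^2[1+\alpha\ln(1/|q|d)]$ at small $q$. Thus (2) allows every Luttinger parameter $K$ and every Coulomb coupling $\alpha>0$. Below, $C$ and $c$ are positive constants depending only on $\kappa$ and $a_{\max}$.

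The variables $\lambda_xe^{i\theta_x}$ are independent and identically distributed. The phases are uniform and independent of the amplitudes, and the amplitudes are unbounded. This includes both disorder models of Ref. [1]:

- Gaussian disorder of any nonzero variance.
- Poissonian impurities of any nonzero strength and density, for which $\lambda_xe^{i\theta_x}$ is a sum of a Poisson number of terms with random phases.

Configurations that differ by a simultaneous shift of all $\phi_x$ by $2\pi$ are identified. A function is *periodic* if this shift leaves it unchanged, and it is a *coordinate* if the shift increases it by $2\pi$. A *linear coordinate* has the form $Y=\sum_xw_x\phi_x+{\rm const}$, where $w$ is a probability vector independent of the phases $\theta$. The constant may depend on them.

Brackets denote thermal averages in a given sample. The static susceptibility of an observable is $\chi(B)=\int_0^\beta d\tau\,[\langle B(\tau)B\rangle-\langle B\rangle^2]$. Its square root is a seminorm, and $\chi(B)\le\beta\langle B^2\rangle$.

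At time zero, switch on a voltage $V$ that drops uniformly over the sites $0,\dots,L-1$. It couples to $\phi_w=L^{-1}\sum_{x<L}\phi_x$. The mean current on these sites is $p_w/2\pi$, with $p_w=L^{-1}\sum_{x<L}p_x$. In linear response, Kubo's formula gives the charge transported up to the real time $t$:

$$
4\pi^2\,\frac{Q_L(t)}{V}=\frac{Dt^2}{2}+\frac12\,\chi\!\left(\int_0^tp_w(t')\,dt'\right),\qquad D=\frac1L-\chi(p_w).\tag{3}
$$

The ratio $Q_L(t)/Vt$ is the real part of the conductance, averaged over frequencies with the normalized kernel $(1-\cos\omega t)/\pi t\omega^2$. For the whole ring, $\sigma(T,t)=NQ_N(t)/Vt$ is the corresponding conductivity.

**Theorem.** *Fix $\kappa$, $a_{\max}$, the disorder distribution and $0<\epsilon<1/6$. Let $N\ge T^{-2/3}$ and $1\le L\le N$. With a probability over the disorder that tends to one as $T\to0$, uniformly in $N$ and $L$,*

$$
\frac{Q_L(t)}{V}\le \frac{L}{T^2}+t^2\exp\!\left(-T^{-1/3+\epsilon}\right)\qquad\text{for all }t>0.\tag{4}
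$$

*In particular, if also $N\le\exp(T^{-1/3+2\epsilon})$, then at the time $t_T=\exp(\tfrac12T^{-1/3+\epsilon})$,*

$$
\sigma(T,t_T)\le\exp\!\left(-T^{-1/3+2\epsilon}\right).\tag{5}
$$

The first term of (4) is a capacitance. Thus even an arbitrarily long wire only polarizes until the time $t_T$.

We shall use a standard consequence of gauge invariance [12]. For a smooth coordinate $O$, let $J_O=i[H,O]$ and replace $p$ by $p-b\nabla O$ in $H$. Conjugation with $e^{ibO}$ turns this into a boundary twist $e^{2\pi ib}$, whatever the choice of $O$. The twist multiplies the positive weight of each imaginary-time path by a phase, so it cannot lower the free energy. Taking two derivatives at $b=0$ gives

$$
D=\langle|\nabla O|^2\rangle-\chi(J_O)\ge0\qquad\text{for every such }O.\tag{6}
$$

### B. Fluctuations in imaginary time

The thermal state is a probability measure on closed continuous paths $\phi(\tau)$ of duration $\beta$. For a periodic function $g$, either bounded or affine, define

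$$
W(g)=T\ln\frac{{\rm Tr}\,e^{-\beta(H-g)}}{{\rm Tr}\,e^{-\beta H}},\qquad W^\circ(g)=W(g)-\langle g\rangle .
$$

Both are convex and vanish at $g=0$, and $W^\circ\ge0$.

Divide the time circle into intervals $[\tau_i,\tau_{i+1}]$ of length $t_i$. On each one choose a function $g_i$ as above, and a smooth function $F_i$ whose gradient is periodic and bounded, with bounded derivatives. Put $\gamma_i=\sup|\nabla F_i|^2$. We call

$$
X=\sum_i\Big\{F_i(\phi(\tau_{i+1}))-F_i(\phi(\tau_i))+\int_{\tau_i}^{\tau_{i+1}}g_i\,d\tau-t_i\big[W(g_i)+\tfrac12\gamma_i\big]\Big\}
$$

a *test*. Its support is the set of times where $g_i$ or $F_i$ is nonzero. In every sample, every test satisfies

$$
\langle e^X\rangle\le1.\tag{7}
$$

This is a form of Gaussian domination and of the chessboard estimate [13], applied in the time direction only and combined with Davies' exponential weights [14].

To prove it, consider one interval, of length $t$. Leaving out the constant term of $X$, the weighted paths give the kernel of

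$$
\mathcal K=\exp[-t\,e^{-F}(H-g)e^{F}]=\exp[-t(H'-\mathcal A)],
$$

where $H'=H-g-\frac12|\nabla F|^2$ and $\mathcal A=\nabla F\cdot\nabla+\frac12\Delta F$. The operator $\mathcal A$ generates a unitary group and is infinitesimally $H'$-bounded. Trotter's formula, Hölder's inequality for Schatten norms, and the lower semicontinuity of these norms [15] give

$$
\|\mathcal K\|_{\beta/t}\le\liminf_{n\to\infty}\big\|e^{-tH'/n}\big\|^n_{n\beta/t}=\big({\rm Tr}\,e^{-\beta H'}\big)^{t/\beta}\le e^{t[W(g)+\gamma/2]}\big({\rm Tr}\,e^{-\beta H}\big)^{t/\beta}.
$$

Since $\sum_i t_i=\beta$, Hölder's inequality also gives ${\rm Tr}\prod_i\mathcal K_i\le\prod_i\|\mathcal K_i\|_{\beta/t_i}$. This proves (7).

Let $B$ be an event on paths and $I$ a set of times. Define the *weight* $\|B\|_I$ as the infimum of the total mass of positive measures $\nu$, on tests supported in $I$, such that $\mathbf 1_B\le\int e^X\nu(dX)$. The weight has the following properties.

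- It is at most one, and by (7) it bounds the thermal probability of $B$.
- It is monotone and subadditive in $B$, decreases when $I$ grows, and is invariant under time translations.
- If $I$ and $I'$ have disjoint interiors, the sum of a test on $I$ and a test on $I'$ is again a test. Hence

$$
\|B\cap B'\|_{I\cup I'}\le\|B\|_I\,\|B'\|_{I'} .\tag{8}
$$

Equation (8) will replace the independence of events at different times.

As a first application, let $Y$ be a linear coordinate with $|\nabla Y|^2=\gamma$. Taking $F=\pm sY$ and optimizing over $s$, we see that an increment of size at least $\eta$ during a time $t$ has weight at most $2e^{-\eta^2/2\gamma t}$. If $Y$ oscillates by $\eta$ on an interval $I$, then for some $r\ge0$ it changes by at least $c\eta2^{-r/4}$ across one of the $2^r$ dyadic subintervals. Summing over these possibilities yields

$$
\|\,{\rm osc}_I\,Y\ge\eta\,\|_I\le C\exp(-c\eta^2/\gamma|I|).\tag{9}
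$$

### C. Disorder average

The function $W$ is unknown in a given sample. For affine $g$, however, its average follows from the statistical tilt symmetry [16]. An overline will denote the average over the phases at **arbitrary fixed amplitudes**.

Let $\sum_xf_x=0$ and $u=A^{-1}f$, and let $\mathcal F(\theta)$ be the free energy. The shift $\phi\to\phi+su$ gives

$$
W(s f\cdot\phi)=\mathcal F(\theta)-\mathcal F(\theta-su)+\tfrac12s^2f\cdot A^{-1}f .
$$

The first two terms have the same average. Also $s\langle f\cdot\phi\rangle\le W(sf\cdot\phi)$ for both signs of $s$, so $\overline{\langle f\cdot\phi\rangle}=0$. Therefore $\overline{W^\circ(sf\cdot\phi)}=\frac12s^2f\cdot A^{-1}f$.

Now let $f$ be the difference of two probability vectors supported on $\Lambda$ consecutive sites, with $2\le\Lambda\le N$. Then $|\hat f(q)|\le\min(2,\Lambda|q|)$, and

$$
f\cdot A^{-1}f\le\frac1N\sum_{q\ne0}\frac{\min(\Lambda^2,4/q^2)}{\kappa\ln(2\pi/|q|)}\le\frac{C\Lambda}{\ln\Lambda}.
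$$

Indeed, for $|q|\le\Lambda^{-1/2}$ the logarithm exceeds $\frac12\ln\Lambda$, and the remaining wave vectors contribute at most $C\sqrt\Lambda$. For two linear coordinates supported on these sites we obtain

$$
\overline{W^\circ\big(s(Y-Y')\big)}\le\frac{Cs^2\Lambda}{\ln\Lambda},\qquad\overline{\chi(Y-Y')}\le\frac{C\Lambda}{\ln\Lambda}.\tag{10}
$$

The second inequality follows from the first by Fatou's lemma as $s\to0$. The factor $1/\ln\Lambda$ is the only trace of the Coulomb interaction that we shall need.

## III. From one barrier to many

### A. Single impurity

We first follow one strong impurity through a sequence of scales while keeping all the other impurities present. The scheme is a multiscale induction of the type introduced by Fröhlich and Spencer [17]. The levels are $k=k_0(3/2)^i$, $i\ge0$, and we put $p_k=\exp(-k^{5/4})$.

**Barrier estimate.** *For every $\delta>0$ there are $k_0$ and $\lambda_*$ with the following property. Fix any amplitudes with $\lambda_x\ge\lambda_*$. There are linear coordinates $Y_k$, supported in $[x,x+2^k)$, such that with probability at least $1-\delta$ over the phases,*

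$$
\big\|\,{\rm dist}(Y_k(\tau),2\pi\mathbb Z)>1\text{ for some }\tau\in[0,1]\,\big\|_{[-2^k,2^k]}\le p_k\tag{11}
$$

*at all levels with $2^{k+1}\le\beta$ and $2^k\le N$.*

We prove (11) with the threshold $1$ replaced by a smaller number $b_k$. Here $b_{k_0}=1/2$ and $b_k=b_{2k/3}+2k^{-1/16}$, so that $b_k\le1$ if $k_0$ is large. We say that a unit time cell has a *defect* at level $k$ if the distance from $Y_k$ to $2\pi\mathbb Z$ exceeds $b_k$ somewhere in the cell. The level $k_0$ is fixed first, large enough for the induction below, and $\lambda_*$ is chosen afterwards.

*The first level.* Take $Y_{k_0}=\phi_x-\theta_x$ and divide $[0,1]$ into $n_0$ equal intervals. A defect requires, on one of them, either an oscillation of at least $1/4$ or a distance to $2\pi\mathbb Z$ that stays at least $1/4$.

By (9), the first possibility has total weight at most $p_{k_0}/2$ for large $n_0$. For the second, use $g=s(1-\cos Y_{k_0})$. Its total weight is at most

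$$
n_0\exp\{-[s(1-\cos\tfrac14)-W(g)]/n_0\}.
$$

Fix $s$ so that this is at most $p_{k_0}/2$ whenever $W(g)\le1$. It remains to show that $W(g)\le1$ with probability at least $1-\delta/2$ when $\lambda_x$ is large.

The free energy $\mathcal F(\lambda)$ is increasing and concave in $\lambda=\lambda_x$. For $\lambda\ge s$ this gives

$$
0\le W(g)=\mathcal F(\lambda)-\mathcal F(\lambda-s)\le\frac s\lambda\,[\mathcal F(\lambda)-\mathcal F(0)].\tag{12}
$$

Given $\zeta>0$, choose a smooth odd function $\Psi$ with $\Psi'>0$ and $\Psi(y+2\pi)=\Psi(y)+2\pi$, such that $1-\cos\Psi$ has mean at most $\zeta$. Apply the unitary change of variable $\phi_x-\theta_x\to\Psi(\phi_x-\theta_x)$ to the Gibbs state at $\lambda=0$, and use the result as a trial state. The entropy is unchanged, and the original state does not depend on $\theta_x$. After averaging over $\theta_x$, the energy changes as follows.

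- The impurity energy is at most $\zeta\lambda$.
- The elastic energy rises by at most $\pi^2a_{\max}/2$. The term linear in $\Psi(y)-y$ averages to zero.
- The kinetic energy rises by at most $C_\zeta(1+\langle p_x^2\rangle_{\lambda=0})$.

To bound the last average, let $\mu(d\omega)$ be the spectral decomposition of $\chi(p_x)$ at $\lambda=0$. Its mass is at most one by (6). Its second moment is $\langle[p_x,[H,p_x]]\rangle=A_{xx}$. Hence

$$
\langle p_x^2\rangle=\int\frac\omega2\coth\frac{\beta\omega}2\,\mu(d\omega)\le T+\tfrac12\sqrt{a_{\max}} .
$$

For $T\le1$ we conclude from (12) that $\overline{W(g)}\le s(\zeta+C'_\zeta/\lambda)$, uniformly in $N$ and in the other amplitudes. Choosing $\zeta$ small and then $\lambda_*$ large, Markov's inequality completes the first level.

*From level $k'=2k/3$ to level $k$.* Let $\mathcal J$ be the set of integers in $[0.7k,0.9k]$, so that $|\mathcal J|\ge k/6$. Put $v=\lceil\sqrt k\rceil$. For $j\in\mathcal J$, let $M_j$ be the mean of $\phi$ over the sites $x+[v2^j,v2^{j+1})$, plus a constant chosen so that $\langle M_j-Y_{k'}\rangle=0$. These blocks are disjoint, and $|\nabla M_j|^2=1/(v2^j)$. Define

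$$
Y_k=\frac1{|\mathcal J|}\sum_{j\in\mathcal J}M_j .
$$

We compare $Y_k(0)$ with two time averages of the previous coordinate:

$$
Y^\pm=\frac1{|\mathcal J|}\sum_{j\in\mathcal J}2^{-j}\int_{2^j}^{2^{j+1}}Y_{k'}(\pm\tau)\,d\tau .
$$

The times entering $Y^+$ form one interval in the future, and those entering $Y^-$ form one in the past. If either interval has no defect at level $k'$, continuity keeps $Y_{k'}$ in a single well there. The corresponding $Y^\pm$ is then within $b_{k'}$ of $2\pi\mathbb Z$.

With $\eta=k^{-1/16}$, a defect at level $k$ in $[0,1]$ therefore requires one of three events:

(a) defects at level $k'$ in both the past and the future interval;

(b) ${\rm osc}_{[0,1]}Y_k\ge\eta$;

(c) $|Y^+-Y_k(0)|\ge\eta$ or $|Y^--Y_k(0)|\ge\eta$.

In (a), the tests for the two defects are supported in $[-2^k,0]$ and $[0,2^k]$. By (8) the weight is at most $(2^kp_{k'})^2$. This is below $p_k/3$ for large $k$, because $2(2/3)^{5/4}>1.2$.

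In (b), $|\nabla Y_k|^2\le2^{-0.7k}$, so (9) gives a weight below $p_k/3$.

For (c), put $s=k^{3/8}/4$ and

$$
\Gamma_k=\sum_{j\in\mathcal J}\sum_\pm2^j\,W^\circ\big(\pm s2^{-j}(Y_{k'}-M_j)\big)\ge0 .
$$

Equation (10), with $\Lambda=v2^{j+1}$, gives $\overline{\Gamma_k}\le Cs^2|\mathcal J|k^{-1/2}$. Thus, except with probability $Ck^{-1/16}$,

$$
\Gamma_k\le s^2|\mathcal J|\,k^{-7/16}.\tag{13}
$$

These failure probabilities form a geometric series over the levels. Their sum is below $\delta/2$ for large $k_0$.

Choose times $\tau_j$ independently and uniformly in $[2^j,2^{j+1}]$. Then $|\mathcal J|\,[Y^+-Y_k(0)]$ is the average over these times of

$$
Z=\sum_{j\in\mathcal J}\Big\{2^{-j}\int_{2^j}^{2^{j+1}}(Y_{k'}-M_j)\,d\tau+M_j(\tau_j)-M_j(0)\Big\}.
$$

After subtraction of a constant, $\pm sZ$ is a test. Its $g$ terms act at disjoint times and contribute at most $\Gamma_k$ to that constant. Its $F$ terms have orthogonal gradients and contribute $\sum_js^2\tau_j/(2v2^j)\le s^2|\mathcal J|/v$.

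By Jensen's inequality and (13), each sign of the deviation has weight at most

$$
\exp\big[-s\eta|\mathcal J|+2s^2|\mathcal J|k^{-7/16}\big]=\exp\big[-|\mathcal J|k^{5/16}/8\big]\le\exp\big[-k^{21/16}/48\big].
$$

The same estimate holds for $Y^-$. Since $21/16>5/4$, the weight of (c) is also below $p_k/3$ for large $k$. This proves (11).

### B. Many impurities

The costs of crossing different barriers cannot simply be added, since (8) does not apply to simultaneous crossings. We get around this with an alternative. Crossings at many different times are unlikely by (8). Crossings concentrated at few times move many sites at once, and the kinetic energy makes that unlikely too.

Fix $\delta>0$ and $0<\epsilon<1/6$, and set $\ell=\lfloor\beta^{2/3}\rfloor\le N$. All estimates below are for large $\ell$. Let $k$ be the first level exceeding $(3\ln\ell)^{4/5}$, and let $R=\lceil2^k\rceil$. Then

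$$
p_k\le\ell^{-3},\qquad\ln\ell\ll R=\ell^{o(1)}.
$$

*Choice of barriers.* Put $M=\lfloor\ell/2R\rfloor$. With probability tending to one, each block $[2aR,(2a+1)R)$, $0\le a<M$, contains a site with amplitude at least $\lambda_*$. Select the first such site in each block, and from now on write $Y_a$ for its level-$k$ coordinate. The selection depends only on the amplitudes. The supports of the $Y_a$ are disjoint and lie in $[0,\ell)$.

By Markov's inequality, with probability at least $1-2\delta$, at least half of the selected sites satisfy (11). We call these sites good.

*Charging energy.* Put $s_0=\frac12\ell^{-1-\epsilon}$. We claim that, with probability tending to one,

$$
W^\circ\big(\pm s_0(Y_a-Y_b)\big)\le s_0/2\qquad\text{for all }a,b.\tag{14}
$$

Each $Y_a-Y_b$ is a signed sum of at most $h=2\lceil\log_2\ell\rceil$ dyadic differences $\Delta=Y_{(i+1)2^r}-Y_{i2^r}$. By convexity, the left side of (14) is at most $\sum_{\Delta,\pm}W^\circ(\pm hs_0\Delta)$.

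At fixed $r$, the lengths spanned by these differences add up to at most $2\ell$. By (10), the average of the sum is at most $Cs_0^2\,\ell\ln^3\ell$. Thus (14) fails with probability at most $C\ell^{-\epsilon}\ln^3\ell$.

*A collective coordinate.* Relabel the good sites $a=1,\dots,m$, where $m\ge M/2\ge\ell^{1-\epsilon}$. Add multiples of $2\pi$ to the $Y_a$ so that $|\langle Y_a-Y_1\rangle|\le\pi$. Choose a smooth rounding function $\rho$, with $\rho(y+2\pi)=\rho(y)+2\pi$, $\rho=0$ on $[-1,1]$ and $0\le\rho'\le2$. Define

$$
S=\frac1m\sum_{a=1}^m\rho(Y_a),\qquad O=\rho(S).
$$

Both are coordinates. Since the supports are disjoint, $|\nabla S|^2\le4/m$. Hence $|\nabla O|^2\le1$, and $\nabla O$ vanishes unless ${\rm dist}(S,2\pi\mathbb Z)>1$. We now bound the probability of this event at time $\tau=0$.

Divide $[0,\lfloor\beta/2\rfloor]$ into unit cells. A cell is *active* if some $Y_a$ moves farther than $1$ from $2\pi\mathbb Z$ during it. The other cells form *quiet stretches*. On a quiet stretch each $Y_a$ stays within $1$ of a fixed $2\pi n_a$, so $S$ is exactly constant there. The stretch is *aligned* if all the $n_a$ are equal.

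Let $n=\lfloor\ell^{1/2-2\epsilon}\rfloor$. There are three cases.

(i) *More than $n$ cells are active.* At least $n/2R$ of them are then mutually separated by $2R$ or more, so their tests have supports with disjoint interiors. Sum over their positions and over the barriers involved. Since $\beta mp_k\le1/2$, Eqs. (8) and (11) bound the weight by $2^{-n/2R}$.

(ii) *At most $n$ cells are active, and no quiet stretch is aligned.* On each quiet stretch some $n_a$ differs from $n_1$. Throughout that stretch, $Y_a-Y_1-\langle Y_a-Y_1\rangle$ has a fixed sign and modulus at least $\pi-2>1$. Take $g$ equal to $s_0$ times this quantity, with the sign that makes it positive.

For a given choice of active cells, barriers and signs, (14) bounds the weight by

$$
\exp\big[-\tfrac12s_0(\lfloor\beta/2\rfloor-n)\big]\le\exp\big(-\ell^{1/2-\epsilon}/10\big).
$$

There are at most $\exp(Cn\ln\ell)$ such choices.

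(iii) *At most $n$ cells are active, and some quiet stretch is aligned.* On that stretch $S\in2\pi\mathbb Z$, whereas at time zero $S$ is farther than $1$ from this set. The increments of $S$ over the preceding active cells must therefore add up to more than $1$ in modulus.

Take $F=\pm sS$ on those cells, with $s=m/4n$. For a given set of cells and a given sign, the weight is at most

$$
\exp(-s+2s^2n/m)=\exp(-m/8n)\le\exp\big(-\ell^{1/2+\epsilon}/8\big).
$$

Again there are at most $\exp(Cn\ln\ell)$ choices.

Because $n\ln\ell\ll\ell^{1/2-\epsilon}$ and $R=\ell^{o(1)}$, the three cases together give

$$
\langle|\nabla O|^2\rangle\le\exp\big(-\ell^{1/2-3\epsilon}\big).\tag{15}
$$

This holds with probability at least $1-2\delta-o(1)$. Since $\delta$ is arbitrary, such a coordinate exists with probability tending to one.

### C. Conductivity

It remains to pass to real time. We split the current into a small part and a time derivative, as is done in rigorous work on subdiffusion [10]. Minimizing $\langle|\nabla O|^2\rangle$ over trial coordinates is in the spirit of Leggett's bound on the superfluid fraction [12].

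The function $r=\phi_w-O$ is periodic, and $p_w=J_O+i[H,r]$. Therefore

$$
\int_0^tp_w(t')\,dt'=\int_0^tJ_O(t')\,dt'+r(t)-r(0).
$$

The seminorm $\chi^{1/2}$ is invariant under time evolution. Using (3) and then (6), we find

$$
4\pi^2\frac{Q_L(t)}V\le\frac{Dt^2}2+t^2\chi(J_O)+4\chi(r)\le t^2\langle|\nabla O|^2\rangle+4\chi(r).\tag{16}
$$

The coordinate $O$ differs by at most $4\pi$ from the mean of the good $Y_a$. Hence

$$
\chi(r)\le32\pi^2\beta+2\sum_a\chi(\phi_w-Y_a),
$$

where the sum may be extended to all $M$ selected sites. By (10), its average is at most $C\ell\max(L,\ell)\le CL\beta^{4/3}$. Thus $\chi(r)\le L\beta^2$, except with probability $O(\beta^{-2/3})$.

Now insert (15) in (16), with $\epsilon$ replaced by $\epsilon/3$ and $\ell=\lfloor\beta^{2/3}\rfloor$. This gives (4). For $L=N$ and $t=t_T$, Eq. (4) gives $\sigma(T,t_T)\le N(1+N/T^2)/t_T$, which implies (5) at small $T$. The theorem is proved.

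### D. One barrier vs many

Table I compares the result with the known laws.

| Situation | Temperature dependence | Method |
|---|---|---|
| Weak disorder, $T\gg T_{\rm pin}$ [1,2] | $\sigma\sim T^2$ | expansion in the disorder |
| One barrier, clean crystal [5] | $-\ln G\sim\ln^{3/2}(1/T)$ | tunnelling approximation |
| Many impurities, with relaxation [6,7] | $-\ln\sigma\sim T^{-1/2}$ | instantons, hopping models |
| Many impurities, closed system (this work) | $-\ln\sigma(T,t_T)\ge T^{-1/3+2\epsilon}$ | proof, any $K$ and disorder strength |

*Table I. Transport in pinned one-dimensional systems.*

The suppression in (5) is much stronger than the single-barrier law, so it is a collective effect. The proof makes no distinction between the weak and strong pinning cases of Ref. [1].

The exponent has a simple origin. Up to small powers of $\ell$, charging a segment of length $\ell$ costs an action $\beta/\ell$, and we have shown that tunnelling through it costs at least $\sqrt\ell$. These balance at $\ell=\beta^{2/3}$. A tunnelling cost linear in $\ell$ would give the hopping exponent $1/2$, so we do not expect $1/3$ to be optimal.

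## IV. Conclusions

We have obtained a nonperturbative bound on transport in the regime where Refs. [1,2] could only offer a conjecture. For any Luttinger parameter and any Gaussian or Poissonian disorder, the conductivity measured over the time $t_T$ falls at least as fast as $\exp(-T^{-1/3+o(1)})$. Neither the $T^2$ law nor any other power law for this conductivity can persist to low temperature.

The result has three limitations. First, it concerns times up to $t_T$ and says nothing about the strict limit $t\to\infty$, so it does not decide between hopping, activation and many-body localization. Second, the bulk conductivity is bounded only for rings of at most stretched-exponential length, although the bound (4) on the transported charge is uniform in the length. Third, the proof starts from rare strong sites, so for weak disorder its onset temperature lies far below $T_{\rm pin}$. Reaching $T_{\rm pin}$ and improving the exponent to $1/2$ remain open.

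---

**D'une barrière à plusieurs : transport à basse température dans un cristal de Wigner unidimensionnel désordonné**

*Nous étudions un fil quantique avec interactions coulombiennes non écrantées et une densité finie d'impuretés. Nous démontrons que la conductivité, mesurée sur un temps qui croît comme une exponentielle étirée de $1/T$, est au plus $\exp(-T^{-1/3+\epsilon})$. Cette borne vaut pour tout paramètre de Luttinger et pour tout désordre gaussien ou poissonien non nul.*
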